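\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincoro}[main]{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pg}{\mathbb{P}_g}
\newcommand{\Eg}{\mathbb{E}_g}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}

\title{Tangles of every complexity\\ on random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,L)$-tangle in a closed hyperbolic surface is a connected subsurface of Euler characteristic $-k$ with geodesic boundary of length at most $2L$. For every fixed $k$ and every $L\sim a\log g$, we find the asymptotic behaviour of the number of such tangles on a Weil--Petersson random surface of genus $g$. The first one appears at $L=k\log g-(3k-1)\log\log g$, up to a Gumbel fluctuation, and these fluctuations are asymptotically independent for different $k$. The probability of being $L$-tangled in the sense of Monk and Thomas is equivalent to $1-\exp(-5L^2e^L/(48\pi^2g))$. For $k\geq2$ the first moment predicts the wrong limit law. The right one is given by the volumes of explicit polytopes.
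\end{abstract}

\section*{Introduction}

This article determines when subsurfaces with short boundary appear on a random hyperbolic surface, how many of them there are, and what they look like. Throughout, $X$ is a closed, connected, oriented hyperbolic surface of genus $g$, sampled with the Weil--Petersson probability $\Pg$, and $g\to\infty$.

Monk and Thomas \cite{MT} call $X$ \emph{$L$-tangled} when it contains a pair of pants or a one-holed torus of total boundary length at most $2L$. Their main theorem is the bound
\begin{equation}\label{eq:MT}
\Pg\big(X\text{ is }(a\log g)\text{-tangled}\big)=O\big((\log g)^2g^{a-1}\big),\qquad 0<a<1.
\end{equation}
We replace it by an asymptotic equivalent, valid below, at and above the threshold, and for subsurfaces of any fixed Euler characteristic.

\subsection*{Tangles of complexity $k$}

By a \emph{subsurface} we mean a non-empty compact embedded surface $Y\subsetneq X$, possibly disconnected, bounded by disjoint simple closed geodesics. We put $b(Y)=\frac12\ell(\partial Y)$.

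\begin{defi}
A \emph{$(k,L)$-tangle} is a connected subsurface $Y$ with $\chi(Y)=-k$ and $b(Y)\leq L$. We write $N_k(L)$ for the number of $(k,L)$-tangles in $X$, and $\tau_k$ for the least $L$ such that $N_k(L)\geq1$.
\end{defi}

Gluing two cuffs of a pair of pants gives a one-holed torus with a shorter boundary. Hence, for $g\geq3$, $X$ is $L$-tangled exactly when $\tau_1\leq L$.

\subsection*{Earlier work}

Set
\[
L_k=k\log g-(3k-1)\log\log g .
\]
Nie, Wu and Xue \cite[Theorems 1 and 6]{NWX} proved that $\tau_1-L_1$ is tight. They also studied the least length $\mathcal L_{1,k}$ of a multi-geodesic cutting $X$ into two connected pieces with $|\chi|\geq k$. They showed that $\mathcal L_{1,k}\geq2L_k-\omega(g)$ with high probability whenever $\omega(g)\to\infty$, and that $\Eg[\mathcal L_{1,1}]\sim2\log g$ \cite[Proposition 9 and Theorem 7]{NWX}. If one piece is required to have $|\chi|=k$, the least length is $2\pi kH_k$, where $H_k$ is Mirzakhani's $k$-th geometric Cheeger constant \cite{M13}. The behaviour of $H_k$ for $k\geq2$ is raised as a problem in the introduction of \cite{NWX}.

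The shortest non-simple closed geodesic is a related but different statistic. He, Shen, Wu and Xue \cite{HSWX} located its length near $\log g-\log\log g$. Huang \cite{Huang} recently obtained a Poisson limit for the shortest figure-eight geodesics, together with a Gumbel law, tail asymptotics and moments. This is the closest precedent for our statements, and the objects it counts lie in pairs of pants. We know of no earlier limit law for $\tau_1$, and of no upper bound matching that of \cite{NWX} for any $k\geq2$, even to first order.

\subsection*{Balanced graphs and balanced tangles}

A random graph may contain no copy of a given graph even though the expected number of copies is large, because some subgraph of it is too dense to appear \cite{Boll}. The same obstruction occurs for tangles when $k\geq2$.

Let $\Gamma$ be a connected trivalent ribbon graph with $2k$ vertices and unlabelled faces. Its edge set $E$ has $3k$ elements. For $u\in\R^E$ and $H\subset E$, write $u(H)=\sum_{e\in H}u_e$. The \emph{excess} of $H$ is
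\[
\ex(H)=\sum_C\max(0,-\chi(C)),
\]
where $C$ runs over the components of the subgraph with edge set $H$. The space of \emph{shapes} is
\[
\Delta_k=\bigsqcup_\Gamma\ \{u\in\R_{>0}^E:u(E)=1\}/\Aut\Gamma .
\]
We give it the push-forward $\sigma_k$ of the measures $|\Aut\Gamma|^{-1}\di u_1\cdots\mathrm du_{3k-1}$. Almost every hyperbolic surface $Y$ with geodesic boundary and $\chi(Y)=-k$ has a shape $u(Y)\in\Delta_k$, namely its spine rescaled to total length one (Section~\ref{sec:graphs}).

\begin{defi}
Let $a>0$. A shape $u$ is \emph{$a$-balanced} if
\[
a\,u(H)-\ex(H)>\min(a-k,0)\qquad\text{for all }\emptyset\neq H\subsetneq E .
\]
We denote by $P_k(a)$ the set of these shapes, and put
\[
c_k(a)=\frac{\sigma_k(P_k(a))}{(4\pi^2)^k},\qquad \bar c_k=\frac{\sigma_k(\Delta_k)}{(4\pi^2)^k}.
\]
\end{defi}

We shall see that $0<c_k(a)\leq\bar c_k$, with equality if and only if $k=1$ or $a\leq1$.

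\subsection*{Counting tangles on random surfaces}

Our first result covers all logarithmic scales.

\begin{main}\label{thm:A}
Fix $k\geq1$ and $a>0$, and let $L=L(g)\sim a\log g$. Put
\[
\lambda_g=c_k(a)\,\frac{L^{3k-1}e^L}{g^k}.
\]
\begin{enumerate}
\item If $\lambda_g\to0$, then $\Pg(N_k(L)\geq1)\sim\lambda_g$.
\item If $\lambda_g\to\lambda\in(0,\infty)$, then $N_k(L)$ converges in law to a Poisson variable of mean $\lambda$.
\item If $\lambda_g\to\infty$, then $N_k(L)/\lambda_g\to1$ in probability.
\end{enumerate}
In all cases, $\Pg(\tau_k\leq L)\sim1-e^{-\lambda_g}$, whereas $\Eg[N_k(L)]\sim\lambda_g\,\bar c_k/c_k(a)$.
\end{main}

In the critical windows we can also follow the shapes, and treat several values of $k$ at once. A \emph{box} is a set $B=\{k\}\times I\times A$, where $I\subset\R$ is an interval bounded above and $A\subset\Delta_k$ is a Borel set. A connected subsurface $Y$ \emph{lies in} $B$ if $\chi(Y)=-k$, $b(Y)-L_k\in I$ and $u(Y)\in A$. Let $\Xi(B)$ count these subsurfaces.

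\begin{main}\label{thm:B}
For pairwise disjoint boxes $B_1,\dots,B_d$, the variables $\Xi(B_j)$ converge jointly in law to independent Poisson variables. The mean associated with $\{k\}\times I\times A$ is
\begin{equation}\label{eq:mean}
\frac{k^{3k-1}}{(4\pi^2)^k}\ \sigma_k\big(A\cap P_k(k)\big)\int_Ie^s\di s .
\end{equation}
\end{main}

\subsection*{The shortest tangle}

\begin{main}\label{thm:C}
Let $\beta_k=k^{3k-1}c_k(k)$. The variables $\tau_k-L_k$, $k\geq1$, are asymptotically independent, and
\[
\Pg(\tau_k>L_k+s)\to\exp(-\beta_ke^s),\qquad
\Eg[\tau_k]=L_k-\log\beta_k-\gamma_E+o(1),
\]
where $\gamma_E$ is Euler's constant. We have $\beta_1=\frac5{48\pi^2}$ and $\beta_2=\frac{11}{192\pi^4}$.
\end{main}

The first moment would have suggested $\frac{16}{192\pi^4}$ in place of $\beta_2$. For the quantities considered in \cite{MT,NWX}, we obtain the following.

\begin{maincoro}\label{cor:D}
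\leavevmode
\begin{enumerate}
\item If $L\sim a\log g$ with $a>0$, then
\[
\Pg(X\text{ is }L\text{-tangled})\sim1-\exp\Big(-\frac{5L^2e^L}{48\pi^2g}\Big).
\]
In particular, the probability in \eqref{eq:MT} is equivalent to $\frac{5a^2}{48\pi^2}(\log g)^2g^{a-1}$.
\item The tangle realising $\tau_1$ is a pair of pants with probability tending to $4/5$.
\item The length $\ell^{\mathrm{sep}}$ of the shortest separating simple closed geodesic satisfies
\[
\Pg(\ell^{\mathrm{sep}}>2\log g-4\log\log g+t)\to\exp\big(-e^{t/2}/(48\pi^2)\big).
\]
\item For each $k$, with high probability, $\mathcal L_{1,k}=2\pi kH_k=2\tau_k$. The lower bound of Nie, Wu and Xue is therefore sharp for every $k$.
\end{enumerate}
\end{maincoro}

\subsection*{Method}

We use factorial moments, as Mirzakhani and Petri did for short geodesics \cite{MP}. The difficulty is to control overlapping tangles. For $k=1$, this is done in \cite{NWX,HSWX} by examining four-holed spheres and two-holed tori with the McShane--Mirzakhani identity. We avoid any such classification by means of the \emph{energy}
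\[
\Phi(W)=\tfrac12\ell(\partial W)+\chi(W)\log g .
\]
The expected number of subsurfaces of energy at most $\theta\log g$ is at most about $g^\theta$. We show that $\Phi$ is submodular on subsurfaces with a wide outer collar, and that a proper part of a balanced tangle has a large energy.

Straightening the union of two subsurfaces, and the fact that outer collars are typically wide, are ideas from \cite{NWX}. Taking moments of isolated objects only is a device also used in \cite{Huang}. The measure $\sigma_k$ comes from work of Kontsevich \cite{Kon}, Mondello \cite{Mon} and Do \cite{Do}.

\subsection*{Outline of the paper}

\begin{itemize}
\item Section~\ref{sec:graphs}: spines, and the constants $c_k(a)$.
\item Section~\ref{sec:geom}: unions and intersections of subsurfaces.
\item Section~\ref{sec:exp}: expectations.
\item Section~\ref{sec:proofs}: proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.
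\item Section~\ref{sec:short}: proofs of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}.
\end{itemize}
The genus is always large in terms of the fixed parameters. Implied constants may depend on these parameters, but not on $g$, $X$ or the subsurfaces considered.

\section{Tangles look like ribbon graphs}\label{sec:graphs}

\subsection{Straightening}

Each component of the lift of a subsurface to the hyperbolic plane is the convex hull of the limit set of its stabiliser. This gives the following standard fact.
\begin{itemize}
\item[(F)] A closed geodesic or a connected subsurface that can be homotoped into a subsurface $Z$ is contained in $Z$.
\end{itemize}

\begin{lemm}\label{lem:straight}
Let $U\subset X$ be a compact surface with piecewise smooth boundary and $0<-\chi(U)<2g-2$. Assume that every component of $U$ has negative Euler characteristic, and that no component of $X\setminus U$ is a disc. Then there is a subsurface $Z$ with $\chi(Z)=\chi(U)$ and $\ell(\partial Z)\leq\ell(\partial U)$, which contains every subsurface contained in $U$. It is connected if $U$ is.
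\end{lemm}

\begin{proof}
Add to $U$ its complementary annuli. This preserves $\chi$ and does not lengthen the boundary. Neither the new surface nor its complement has a disc or annulus component, so its boundary curves are non-contractible and pairwise non-isotopic. An ambient isotopy takes them to their geodesic representatives, and takes the surface to $Z$. The inclusion follows from (F).
\end{proof}

\subsection{The spine}

We recall the construction of \cite{BE,Luo}; see also \cite[Section 2]{Do}. Let $Y$ be a subsurface. Its \emph{spine} $\Gamma$ is the set of points with at least two shortest paths to $\partial Y$. We call these paths \emph{ribs}. The spine is a ribbon graph with geodesic edges and vertices of degree at least $3$, onto which $Y$ retracts. It therefore has at most $3|\chi(Y)|$ edges.

The ribs from the vertices cut $Y$ into hexagons, one for each edge $e$, symmetric about $e$. Let $x_e$ be the common length of the two sides of this hexagon that lie on $\partial Y$. Then $x(E)=b(Y)$. If $Y$ is connected and $\Gamma$ is trivalent, the shape of $Y$ is $u(Y)=x/b(Y)$.

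The two ribs from the midpoint of $e$ form an arc $\alpha_e$. These arcs are disjoint and cut $Y$ into discs, one for each vertex. Projecting each half-hexagon orthogonally to its side on $\partial Y$ defines a $1$-Lipschitz homotopy equivalence from $Y$ to the metric graph $(\Gamma,x)$. Hence every closed curve $\gamma$ in $Y$ satisfies
\begin{equation}\label{eq:length}
\ell(\gamma)\geq\sum_ex_e\,i(\gamma,\alpha_e),
\end{equation}
where $i$ is the geometric intersection number.

\begin{lemm}\label{lem:rib}
Let $p_1,\dots,p_n$ be points on a rib of a subsurface $Z$, at distance at least $1$ along the rib from $\partial Z$ and from each other. If none of them is the base of a geodesic loop of length $<1$ in $Z$, then $n\leq8|\chi(Z)|$.
\end{lemm}

\begin{proof}
Arclength along a rib is the distance to $\partial Z$. So the open balls of radius $\frac12$ about the $p_i$ are disjoint and contained in $Z$. They are embedded, each has area at least $\pi/4$, and $Z$ has area $2\pi|\chi(Z)|$.
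\end{proof}

A subgraph of the spine gives a subsurface of about the expected size.

\begin{lemm}\label{lem:subgraph}
Let $Y$ be a subsurface with $\chi(Y)=-k$ and $x_e\geq1$ for all $e$. If $H\subset E$ has positive excess, there is a subsurface $Z$ with $\chi(Z)=-\ex(H)$ and $b(Z)\leq x(H)+O(1)$.
\end{lemm}

\begin{proof}
By \eqref{eq:length}, $Y$ contains no geodesic loop of length $<1$. By Lemma~\ref{lem:rib}, its ribs have length at most $8k+1$. So the hyperbolic length of an edge $e$ is at most $x_e+16k+2$. Let $U$ be a thin regular neighbourhood of the components of $H$ with $\chi<0$. It is $\pi_1$-injective, so it has no complementary disc, and Lemma~\ref{lem:straight} applies.
\end{proof}

\subsection{The constants}

\begin{lemm}\label{lem:const}
We have $0<c_k(a)\leq\bar c_k$, with equality if and only if $k=1$ or $a\leq1$. Moreover,
\[
\bar c_1=\frac5{48\pi^2},\qquad c_2(a)=\frac{1-5(1-1/a)^4}{384\pi^4}\quad(1\leq a\leq2).
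\]
The shapes of one-holed tori carry one fifth of the mass of $\sigma_1$.
\end{lemm}

\begin{proof}
Let $\emptyset\neq H\subsetneq E$. Each component of $H$ has a vertex of degree less than $3$, because $\Gamma$ is connected. Therefore $\ex(H)<|H|/3$, and in particular $\ex(H)\leq k-1$. At the barycentre $u_e=1/(3k)$, we get
\[
a\,u(H)-\ex(H)>(a-k)\tfrac{|H|}{3k}\geq\min(a-k,0).
\]
So the open set $P_k(a)$ is not empty. If $k=1$ or $a\leq1$, the bound $\ex(H)\leq k-1$ shows that every shape is balanced. Otherwise $1-k<\min(a-k,0)$, and the condition fails for $H=E\setminus\{e\}$ when $u_e$ is close to $1$.

Each simplex has volume $1/(3k-1)!$. The ribbon structures on an abstract trivalent graph $G$ have total weight $\sum|\Aut\Gamma|^{-1}=4^k/|\Aut G|$, where automorphisms act on half-edges.

For $k=1$, the ribbon graphs are the planar theta graph, the planar dumbbell and the theta graph of genus one. Their weights are $\frac16$, $\frac12$ and $\frac16$. So $\sigma_1(\Delta_1)=\frac5{12}$, and the claims for $k=1$ follow.

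For $k=2$ there are five graphs $G$. If $j$ is the number of loops, then $(j,|\Aut G|)$ takes the values $(0,24)$, $(0,16)$, $(1,8)$, $(2,16)$ and $(3,48)$. Thus $\sum|\Aut G|^{-1}=\frac5{16}$, so that $\bar c_2=1/(384\pi^4)$, and the weighted mean of $j$ is $1$.

For $1\leq a\leq2$, a shape is unbalanced exactly when $u(F)\geq1/a$ for some $F$ with $\ex(E\setminus F)=1$. Removing two edges leaves excess $1$ only if it splits off a tree, which happens only for a loop and its adjacent edge. The maximal sets $F$ are thus these $j$ pairs and the $6-2j$ other edges. Since $1/a\geq\frac12$, the corresponding regions of the simplex are disjoint up to null sets. With $q=1-1/a$, their relative volume is $q^5+5q^4(1-q)$ for a pair and $q^5$ for an edge. Averaging over $G$ gives an unbalanced proportion of $5q^4$.
\end{proof}

\section{The energy is submodular}\label{sec:geom}

This section is deterministic. A subsurface $Y$ is \emph{$K$-bounded} if $|\chi(Y)|\leq K$ and $b(Y)\leq K\log g$. An \emph{outer segment} of $Y$ is a geodesic segment with endpoints on $\partial Y$ and interior in $X\setminus Y$.

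\begin{defi}
A subsurface $Y$ is \emph{spaced} if
\begin{itemize}
\item[(S1)] every closed geodesic contained in $Y$ has length at least $1$;
\item[(S2)] every outer segment of $Y$ has length at least $\frac12\log g$.
\end{itemize}
\end{defi}

\subsection{Spaced subsurfaces}

The first lemma will show that (S2) rarely fails.

\begin{lemm}\label{lem:arc}
Let $Y$ be a subsurface with $|\chi(Y)|<2g-3$, having an outer segment of length $<w$. There is a subsurface $Z\supset Y$, connected if $Y$ is, with $\chi(Z)=\chi(Y)-1$ and $b(Z)\leq b(Y)+w$.
\end{lemm}

\begin{proof}
A shortest outer segment $c$ is simple and orthogonal to $\partial Y$: it is obtained by growing the outer collar of $\partial Y$ until it touches itself. It is not homotopic into $\partial Y$, since there are no geodesic bigons. So the union of $Y$ and a thin band around $c$ has no complementary disc, and we apply Lemma~\ref{lem:straight}.
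\end{proof}

The second bounds multiplicities, with no dependence on lengths.

\begin{lemm}\label{lem:count}
The number of spaced subsurfaces contained in a subsurface $Z$ is bounded in terms of $m=|\chi(Z)|$ alone.
\end{lemm}

\begin{proof}
Let $Y\subset Z$ be spaced. A geodesic loop of length $<1$ based in $Y$ can neither leave $Y$, by (S2), nor stay in $Y$, by (S1) and (F). So there is no such loop.

A rib of $Z$ is orthogonal to $\partial Z$, so it is not contained in a closed geodesic of $Z$. It thus crosses $\partial Y\setminus\partial Z$ transversally, at distances $s_1<\dots<s_n$ from $\partial Z$. One of any two consecutive intervals between crossings is an outer segment of $Y$, so $s_{j+2}-s_j\geq1$. Lemma~\ref{lem:rib}, applied to the crossings $s_3,s_5,\dots$, gives $n\leq16m+2$.

Hence the multicurve $\partial Y\setminus\partial Z$ meets each of the arcs $\alpha_e$ of $Z$ at most $32m+4$ times. There are at most $3m$ of these arcs, and they cut $Z$ into discs. In minimal position, the multicurve is determined up to isotopy by its number of points on each arc and by a pairing of these points in each disc. This leaves boundedly many geodesic multicurves. Each of them cuts $Z$ into at most $m$ pieces, and $Y$ is a union of such pieces.
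\end{proof}

\subsection{Unions}

Let $Y,Y'$ be subsurfaces. A component of $\partial Y$ and a component of $\partial Y'$ are equal or transverse, and a common component meets no other. So $Y\cup Y'$ is a surface with piecewise geodesic boundary. Each component of $Y\cap Y'$ is either a surface with locally convex, piecewise geodesic boundary, or a common boundary geodesic $\gamma$ with $Y$ and $Y'$ on opposite sides. We regard such a $\gamma$ as an annulus of boundary length $2\ell(\gamma)$. Boundary length and Euler characteristic are then both additive, and
\begin{equation}\label{eq:additive}
\Phi(Y\cup Y')+\Phi(Y\cap Y')=\Phi(Y)+\Phi(Y').
\end{equation}
Filling in a complementary disc of $Y\cup Y'$ could raise the energy by almost $\log g$. The key point is that spaced subsurfaces leave no such disc.

\begin{prop}\label{prop:union}
Let $Y,Y'$ be spaced and $K$-bounded, with $g$ large in terms of $K$. There is a $10K$-bounded subsurface $Z\supset Y\cup Y'$ such that
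\[
\Phi(Z)\leq\Phi(Y)+\Phi(Y')-\Phi(Y\cap Y').
\]
\end{prop}

\begin{proof}
Put $U=Y\cup Y'$. Each crossing of $\partial Y$ with $\partial Y'$ is an endpoint of an outer segment of $Y$ contained in $\partial Y'$. By (S2) there are at most $4K$ such segments, hence at most $8K$ crossings. Every disc component of $Y\cap Y'$ has a corner at a crossing. So $\chi(Y\cap Y')\leq8K$ and $-\chi(U)\leq10K$.

Suppose that a component of $X\setminus U$ is a disc, with closure $D$. Its angles are less than $\pi$, so $D$ is isometric to a convex polygon of the hyperbolic plane. Its perimeter is at most $4K\log g$. Starting at a corner, move a round disc along the bisector, keeping it tangent to the two adjacent sides, until it first touches a third side. We obtain a round disc in $D$ tangent to three distinct sides. Its radius $r$ satisfies $2\pi\sinh r\leq4K\log g$, since the projection of $\partial D$ onto its boundary circle is $1$-Lipschitz. Thus $r=O(\log\log g)$.

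Two of the three points of tangency lie on $\partial Y$, or two lie on $\partial Y'$. The chord joining them is an outer segment of that subsurface, of length at most $2r$. This contradicts (S2) for large $g$.

So $U$ has no complementary disc. Each component of $U$ contains a component of $Y$ or $Y'$, and therefore has $\chi<0$. We conclude by Lemma~\ref{lem:straight} and \eqref{eq:additive}.
\end{proof}

\subsection{Intersections}

The energy of an intersection can be bounded below using the spine.

\begin{prop}\label{prop:inter}
Let $Y'$ be a connected subsurface with trivalent spine $(\Gamma,x)$. Let $Y$ be a subsurface that meets $Y'$ and does not contain it. Then
\[
\Phi(Y\cap Y')\geq\min\Big\{\log g,\ \min_{\emptyset\neq H\subsetneq E}\big(x(H)-\ex(H)\log g\big),\ \Phi(Y')+\min_ex_e\Big\}.
\]
\end{prop}

\begin{proof}
A disc has energy at least $\log g$. We may therefore assume that the union $W_0$ of the other components of $Y\cap Y'$ is non-empty, and it suffices to bound $\Phi(W_0)$. These components are locally convex, hence $\pi_1$-injective, so their boundary curves are non-contractible.

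Thicken the circle components of $W_0$ to annuli. Then isotope it to a surface $W$ in the interior of $Y'$ whose boundary meets all the arcs $\alpha_e$ of $Y'$ minimally. Let $n_e$ be the number of components of $W\cap\alpha_e$, so that $i(\partial W,\alpha_e)=2n_e$. By \eqref{eq:length},
\[
\tfrac12\ell(\partial W_0)\geq\sum_en_ex_e .
\]
The set $H=\{e:n_e\geq1\}$ is not empty, because no component of $W$ lies in a disc.

Cut $Y'$ along the arcs $\alpha_e$ with $e\notin H$. The result contains $W$, and retracts onto the graph formed by $H$ and all the vertices of $\Gamma$. Let $C$ be one of its components that meets $W$. Every component of $\overline{C\setminus W}$ has a boundary curve in $\partial W$, so none is a disc, and $\chi(C)\leq\chi(W\cap C)$. Summing over $C$ gives $-\chi(W)\leq\ex(H)$. Therefore
\[
\Phi(W_0)\geq\sum_{e\in H}n_ex_e-\ex(H)\log g .
\]
This proves the claim if $H\neq E$, or if $H=E$ and some $n_e\geq2$.

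In the remaining case, $\partial W$ meets every $\alpha_e$ exactly twice. Since $\Gamma$ is trivalent, in each disc cut out by the $\alpha_e$ it consists of three arcs, one parallel to each side on $\partial Y'$. So $W$ is $Y'$ minus a collar of its boundary. Then $Y'$ can be homotoped into $W_0\subset Y$, and (F) gives $Y'\subset Y$, which was excluded.
\end{proof}

\section{Expected numbers of subsurfaces}\label{sec:exp}

\subsection{Integration and volume estimates}

Let $V_{h,n}(\ell)$ be the Weil--Petersson volume of the moduli space $\mathcal M_{h,n}(\ell)$ of surfaces of genus $h$ with $n$ labelled boundary geodesics of lengths $\ell$. We use orbifold volumes, so that $V_{1,1}(\ell)=(\ell^2+4\pi^2)/48$. Write $V_{h,n}=V_{h,n}(0)$ and $V_g=V_{g,0}$. The function $V_{h,n}(\ell)$ is a polynomial of degree $6h-6+2n$ \cite{M07}.

We use Mirzakhani's integration formula in the following form (\cite[Theorem 7.1]{M07} and its proof; see also \cite[Section 5]{AM}). Fix a mapping class group orbit of multicurves with $n$ labelled and co-oriented components. Let $F\geq0$ be a measurable function of the surface cut along the multicurve. The sum of $F$ over the orbit has expectation
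\begin{equation}\label{eq:integration}
\frac1{V_g}\int_{\R_{>0}^n}\Big(\int F\di\mathrm{Vol}^{\mathrm{WP}}\Big)\,\ell_1\cdots\ell_n\di\ell ,
\end{equation}
where the inner integral is over the product of the moduli spaces of the pieces, with boundary lengths given by $\ell$.

The next estimates are also collected in \cite[Section 2.3]{HSWX}.

\begin{lemm}[{\cite[Theorem 3.5]{M13}, \cite[Lemmas 22 and 24]{NWX}}]\label{lem:vol}
Fix $m,n,q\geq1$ and $n_1,\dots,n_q\geq1$.
\begin{enumerate}
\item We have $\ell_1\cdots\ell_nV_{h,n}(\ell)\leq V_{h,n}\prod_i2\sinh(\ell_i/2)$. For $h\geq1$, the ratio of the two sides is $1+O(|\ell|^2/h)$.
\item If $2h-2+n=2g-2-m$, then $V_{h,n}/V_g=(8\pi^2g)^{-m}(1+O(1/g))$.
\item We have $\sum V_{h_1,n_1}\cdots V_{h_q,n_q}=O(g^{-m-q+1}V_g)$, where the sum is over the genera such that the numbers $2h_i-2+n_i$ are positive and add up to $2g-2-m$.
\end{enumerate}
\end{lemm}

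Part (2) is obtained by iterating the relations $V_{h,n+1}/V_{h,n}=8\pi^2h+O(1)$ and $V_{h-1,n+2}/V_{h,n}=1+O(1/h)$ of \cite{M13}. Part (3) is \cite[Lemma 24]{NWX} combined with these relations.

\subsection{Overlaps are rare}

\begin{prop}\label{prop:rare}
Fix $K$. The following bounds hold uniformly in $\theta\in\R$.
\begin{enumerate}
\item The expected number of pairs $Y\subset Z$ of $K$-bounded subsurfaces, possibly equal, with $\Phi(Z)\leq\theta\log g$ is at most $g^{\theta+o(1)}$.
\item The expected number of $K$-bounded subsurfaces $Y$ that violate \textup{(S2)} and have $\Phi(Y)\leq\theta\log g$ is at most $g^{\theta-1/2+o(1)}$.
\item The expected number of pairs of spaced $K$-bounded subsurfaces with $\Phi(Y)+\Phi(Y')-\Phi(Y\cap Y')\leq\theta\log g$ is at most $g^{\theta+o(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We apply \eqref{eq:integration} to the multicurve $\partial Y\cup\partial Z$. Its orbit is determined by the topological type of the pair $(Z,Y)$, by the partition of $\partial Z$ among the components of $X\setminus Z$, and by the genera of these components. There are boundedly many choices for the first two data. Fix them, and let $m=|\chi(Z)|$.

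All lengths are $O(\log g)$. So the domain of integration, the volumes of the pieces inside $Z$ and the factors $\ell_i$ of the interior curves contribute $(\log g)^{O(1)}$. By Lemma~\ref{lem:vol}(1) and (3), the remaining factors, summed over the genera and divided by $V_g$, are $O(e^{b(Z)}g^{-m})=O(e^{\Phi(Z)})=O(g^\theta)$.

(2) Lemma~\ref{lem:arc} gives a $(K+1)$-bounded $Z\supset Y$ with $\Phi(Z)\leq\Phi(Y)-\frac12\log g$. Apply (1).

(3) Proposition~\ref{prop:union} places $Y$ and $Y'$ in a $10K$-bounded $Z$ with $\Phi(Z)\leq\theta\log g$. By Lemma~\ref{lem:count}, each $Z$ arises from boundedly many pairs. Apply (1).
\end{proof}

\subsection{Disjoint tangles are almost independent}

Consider the space of connected oriented hyperbolic surfaces with non-empty geodesic boundary and $\chi=-k$. By forgetting the labels, we define on it the measures
\[
\nu_k=\sum_{\substack{2h-2+n=k\\n\geq1}}\frac1{n!}\di\mathrm{Vol}^{\mathrm{WP}}_{h,n,\ell}\di\ell,
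\qquad
\mu_{k,g}=\frac{\prod_i2\sinh(\ell_i/2)}{(8\pi^2g)^k}\ \nu_k .
\]

\begin{prop}\label{prop:disjoint}
Fix $K$ and $k_1,\dots,k_r$. Let $\mathcal A_i$ be a Borel set of such surfaces, with $\chi=-k_i$ and $b\leq K\log g$. The expected number of tuples $(Y_1,\dots,Y_r)$ of pairwise disjoint subsurfaces of $X$ with $Y_i\in\mathcal A_i$ is
\[
\Big(1+O\Big(\frac{(\log g)^2}g\Big)\Big)\prod_{i=1}^r\mu_{k_i,g}(\mathcal A_i),
\]
uniformly in the $\mathcal A_i$. The tuples whose union has a disconnected complement contribute a fraction $O(1/g)$ of this.
\end{prop}

\begin{proof}
Fix the signatures $(h_i,n_i)$ of the $Y_i$. Label their boundary components, which counts each tuple $\prod n_i!$ times. Put $m=\sum k_i$ and $n=\sum n_i$. The labelled tuples with connected complement form a single orbit, and the complement has signature $(h,n)$ with $2h-2+n=2g-2-m$. For this orbit, \eqref{eq:integration} and Lemma~\ref{lem:vol}(1)--(2) give the stated expression. When the complement has $q\geq2$ components, Lemma~\ref{lem:vol}(1) and (3) bound the total by the same integral, with $O(g^{-m-1})$ in place of $(8\pi^2g)^{-m}$.
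\end{proof}

\subsection{The limiting distribution of shapes}

The spine identifies $\mathcal M_{h,n}(\ell)$ with the space of metric ribbon graphs of perimeters $\ell$ \cite{BE,Luo}, and the non-trivalent graphs form a null set. We need three known facts.
\begin{itemize}
\item When all the $x_e$ are multiplied by $t\to\infty$, the Weil--Petersson form divided by $t^2$ converges pointwise on the trivalent cells to Kontsevich's form $\omega_K$ (\cite{Mon}; also \cite[Theorem 2]{Do}). We normalise $\omega_K$ to represent $\frac12\sum\ell_i^2\psi_i$.
\item The volume form of $\omega_K$, multiplied by $\mathrm d\ell_1\cdots\mathrm d\ell_n$, is $2^{2h-2+n}\prod_e\mathrm dx_e$ \cite{Kon}.
\item The total volume for $\omega_K$ is the top-degree part of $V_{h,n}(\ell)$. Both equal $\int_{\overline{\mathcal M}_{h,n}}\exp(\frac12\sum\ell_i^2\psi_i)$ \cite{Kon,M07b}.
\end{itemize}

\begin{lemm}\label{lem:shape}
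For every Borel set $A\subset\Delta_k$, as $L\to\infty$,
\[
\mu_{k,g}\{b\leq L,\ u\in A\}=\big(\sigma_k(A)+o(1)\big)\frac{L^{3k-1}e^L}{(4\pi^2g)^k}.
\]
For all $L\geq0$, we have $\mu_{k,g}\{b\leq L\}=O((1+L)^{3k-1}e^Lg^{-k})$.
\end{lemm}

\begin{proof}
Write $x=tu$ with $t=b$. The first two facts give
\[
\nu_k=2^kJ(t,u)\,t^{3k-1}\di t\di\sigma_k(u),
\]
where $J\geq0$ and $J(t,u)\to1$ for each $u$ as $t\to\infty$. The image of $\nu_k$ under $b$ has a polynomial density of degree $3k-1$. By the last two facts, its leading coefficient is $2^k\sigma_k(\Delta_k)$. Scheff\'e's lemma then shows that $J(t,\cdot)\to1$ in $L^1(\sigma_k)$.

Finally, $\prod_i2\sinh(\ell_i/2)=e^t\prod_i(1-e^{-\ell_i})$. The last product is at most $1$, and tends to $1$ for each $u$. Both claims follow by integrating over $t\in[0,L]$.
\end{proof}

\section{Only balanced tangles appear}\label{sec:proofs}

\subsection{Reduction to good tangles}

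Fix $k$, $a>0$ and $L\sim a\log g$. Put
\[
\kappa=\min(a-k,0),\qquad M_g=\frac{L^{3k-1}e^L}{(4\pi^2g)^k}=g^{a-k+o(1)},
\]
so that $\lambda_g=\sigma_k(P_k(a))M_g$. For $0<\delta<\frac14$, define
\[
\eta(u)=\min_{\emptyset\neq H\subsetneq E}\big(a\,u(H)-\ex(H)\big)-\kappa,
\qquad
P^\delta=\{u:\eta(u)>\delta,\ a\min_eu_e>\delta\}.
\]
As $\delta\to0$, the sets $P^\delta$ increase to $P_k(a)$. We take $\delta$ small enough that $\sigma_k(P^\delta)>0$. Below, $\delta$ is fixed while $g\to\infty$, and the constants in $O(\delta)$ do not depend on it.

Call a $(k,L)$-tangle $Y$ \emph{regular} if $b(Y)\geq L-\sqrt{\log g}$ and $u(Y)\in P^\delta$. Call it \emph{good} if it is regular and spaced, and let $G$ be the number of good tangles. By Lemma~\ref{lem:shape}, the regular tangles have $\mu_{k,g}$-measure
\[
m_g=(\sigma_k(P^\delta)+o(1))M_g .
\]

A regular tangle $Y'$ has $b(Y')=(a+o(1))\log g$. So all its $x_e$ are at least $(\delta-o(1))\log g$, and it satisfies (S1) by \eqref{eq:length}. Moreover,
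\begin{equation}\label{eq:regular}
\Phi(Y')=(a-k+o(1))\log g,\qquad \Phi(Y\cap Y')\geq(\kappa+\delta-o(1))\log g
\end{equation}
for every subsurface $Y$ that meets $Y'$ and does not contain it. The second estimate is Proposition~\ref{prop:inter}.

\begin{lemm}\label{lem:moments}
We have $\Eg[G]=(1+O(g^{-1/3}))m_g$ and
\[
\Eg[G(G-1)]\leq\big(1+O(g^{-1/3})+g^{-\kappa-\delta+o(1)}\big)m_g^2 .
\]
\end{lemm}

\begin{proof}
Recall that $m_g=g^{a-k+o(1)}$. Proposition~\ref{prop:disjoint} counts the regular tangles. By Proposition~\ref{prop:rare}(2), those that are not spaced have expected number at most $g^{-1/2+o(1)}m_g$. This gives the first claim.

Disjoint pairs of good tangles are bounded by Proposition~\ref{prop:disjoint}. If two distinct good tangles meet, neither contains the other, since they have the same area. By \eqref{eq:regular} and Proposition~\ref{prop:rare}(3), such pairs have expected number at most $g^{2(a-k)-\kappa-\delta+o(1)}$.
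\end{proof}

If $a\geq k$, then $\kappa=0$, and for large $g$ we deduce that
\begin{equation}\label{eq:var}
\Var G\leq\Eg[G]+g^{-\delta/2}\,\Eg[G]^2 .
\end{equation}

Unbalanced tangles may carry a positive proportion of the first moment. The next lemma shows that they do so on an event of negligible probability.

\begin{lemm}\label{lem:reduction}
There is an event $\mathcal E$ such that $\Pg(\mathcal E)\leq g^{\kappa-\delta/2+o(1)}$ and
\[
\Eg\big[(N_k(L)-G)\mathbf 1_{\mathcal E^c}\big]\leq(O(\delta)+o(1))M_g .
\]
\end{lemm}

\begin{proof}
Let $\mathcal E$ be the event that some subsurface $Z$ has $|\chi(Z)|\leq k$ and $\Phi(Z)\leq(\kappa-\delta/2)\log g$. Such a $Z$ is $k$-bounded, so Proposition~\ref{prop:rare}(1) gives the bound on $\Pg(\mathcal E)$.

Almost surely, every tangle has a trivalent spine. A $(k,L)$-tangle that is not good is then of one of four kinds.
\begin{enumerate}
\item[(i)] It is regular but not spaced. These have expected number $o(M_g)$, as above.
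\item[(ii)] It has $b<L-\sqrt{\log g}$. These have expected number $o(M_g)$, by Proposition~\ref{prop:disjoint} and Lemma~\ref{lem:shape}.
\item[(iii)] Its shape satisfies $a\min u_e\leq\delta$ or $|\eta(u)|\leq\delta$. For $\emptyset\neq H\subsetneq E$, the function $u(H)$ is affine and non-constant on the simplex. So these shapes have measure $O(\delta)$, and the expected number is at most $(O(\delta)+o(1))M_g$.
\item[(iv)] It has $b\geq L-\sqrt{\log g}$, $a\min u_e>\delta$ and $\eta(u)<-\delta$.
\end{enumerate}
In case (iv), all the $x_e$ are at least $1$, and some $H$ satisfies
\[
x(H)-\ex(H)\log g\leq(\kappa-\delta+o(1))\log g .
\]
The right-hand side is negative, so $\ex(H)\geq1$. Lemma~\ref{lem:subgraph} then shows that $\mathcal E$ occurs.
\end{proof}

\subsection{The critical windows}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $S$ be an upper bound for the intervals in the boxes. For each of the finitely many $k$ involved, we use the definitions above with $a=k$, $L=L_k+S$ and a common $\delta$. Then $\kappa=0$, $M_g$ is bounded, and every regular tangle has energy $o(\log g)$.

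Say that a good tangle is \emph{isolated} if it meets no other good tangle, for any of these values of $k$. Let $\Xi_j^*$ be the number of isolated tangles in $B_j$. Let $\lambda_j^\delta$ be the quantity \eqref{eq:mean} for $B_j$, with $P^\delta$ in place of $P_k(k)$.

Fix integers $r_1,\dots,r_d\geq0$ with sum $r\geq1$. Let $\mathcal D$ be the set of tuples $(Y_1,\dots,Y_r)$ of pairwise disjoint regular tangles, of which the first $r_1$ lie in $B_1$, the next $r_2$ in $B_2$, and so on. By Proposition~\ref{prop:disjoint} and Lemma~\ref{lem:shape},
\[
\Eg[\#\mathcal D]\to\prod_j(\lambda_j^\delta)^{r_j}.
\]
The product of falling factorials $\prod_j(\Xi_j^*)_{r_j}$ counts the tuples in $\mathcal D$ whose members are all isolated. We claim that the other tuples have expected number $o(1)$.

The union $Y=Y_1\sqcup\dots\sqcup Y_r$ is a $K$-bounded subsurface for a fixed $K$. It satisfies (S1), has energy $o(\log g)$, and determines the tuple up to order. By Proposition~\ref{prop:rare}(2), the tuples for which $Y$ is not spaced have expected number at most $g^{-1/2+o(1)}$.

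Suppose that $Y$ is spaced. An outer segment of $Y_i$ begins with an outer segment of $Y$, so every $Y_i$ is good. If some $Y_i$ is not isolated, it meets a good tangle $Y'\neq Y_i$. We cannot have $Y'\subset Y$. Indeed, this would force $Y'\subsetneq Y_i$, and \eqref{eq:regular}, applied to the regular tangle $Y_i$, would give
\[
o(\log g)=\Phi(Y')=\Phi(Y'\cap Y_i)\geq(\delta-o(1))\log g .
\]
So \eqref{eq:regular} applies to $Y$ and $Y'$, and yields
\[
\Phi(Y)+\Phi(Y')-\Phi(Y\cap Y')\leq(-\delta+o(1))\log g .
\]
By Proposition~\ref{prop:rare}(3), such pairs have expected number at most $g^{-\delta+o(1)}$. This proves the claim.

By the method of factorial moments, the $\Xi_j^*$ converge jointly to independent Poisson variables of means $\lambda_j^\delta$. The claim with $r=1$ shows that, with high probability, all good tangles in the boxes are isolated. Together with Lemma~\ref{lem:reduction}, this gives
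\[
\Pg\big(\Xi(B_j)\neq\Xi_j^*\text{ for some }j\big)\leq O(\delta)+o(1).
\]
We conclude by letting $g\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{All logarithmic scales}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) If $\lambda_g\to0$, then $a\leq k$ and $M_g=g^{\kappa+o(1)}\to0$. Hence $\Pg(\mathcal E)=o(M_g)$, and $\Eg[G(G-1)]=o(M_g)$ by Lemma~\ref{lem:moments}. We have
\begin{align*}
\Pg(N_k(L)\geq1)&\geq\Eg[G]-\tfrac12\Eg[G(G-1)],\\
\Pg(N_k(L)\geq1)&\leq\Eg[G]+\Eg\big[(N_k(L)-G)\mathbf 1_{\mathcal E^c}\big]+\Pg(\mathcal E).
\end{align*}
Both right-hand sides are $(\sigma_k(P^\delta)+O(\delta)+o(1))M_g$. Let $\delta\to0$.

(2) If $\lambda_g\to\lambda\in(0,\infty)$, then $a=k$ and $L-L_k\to s$, where $k^{3k-1}c_k(k)e^s=\lambda$. The result follows from Theorem~\ref{thm:B} for the boxes $\{k\}\times(-\infty,s\pm\varepsilon]\times\Delta_k$, since $N_k$ is non-decreasing.

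(3) If $\lambda_g\to\infty$, then $a\geq k$. By \eqref{eq:var}, $G/M_g\to\sigma_k(P^\delta)$ in probability. By Lemma~\ref{lem:reduction} and Markov's inequality, $0\leq N_k(L)-G\leq\sqrt\delta M_g$ with probability at least $1-O(\sqrt\delta)-o(1)$. Let $\delta\to0$.

These arguments apply along any subsequence of genera, and every subsequence has a further subsequence in one of the three cases. Hence $\Pg(\tau_k\leq L)\sim1-e^{-\lambda_g}$. The first moment is given by Proposition~\ref{prop:disjoint} and Lemma~\ref{lem:shape}.
\end{proof}

\section{The shortest tangle follows a Gumbel law}\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The event $\tau_k>L_k+s$ says that no subsurface lies in the box $\{k\}\times(-\infty,s]\times\Delta_k$. So the joint limit law follows from Theorem~\ref{thm:B}, and the values of $\beta_1,\beta_2$ from Lemma~\ref{lem:const}. The limit law of $\tau_k-L_k$ has mean $-\log\beta_k-\gamma_E$. It remains to prove uniform integrability.

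For $s\geq0$, Proposition~\ref{prop:disjoint} and Lemma~\ref{lem:shape} give
\[
\Pg(\tau_k\leq L_k-s)\leq\Eg[N_k(L_k-s)]=O(e^{-s}).
\]

For the upper tail, take any sequence $0\leq s_g\leq2\log\log g$. Apply \eqref{eq:var} with $a=k$, $L=L_k+s_g$ and one fixed $\delta$. Chebyshev's inequality gives $\Pg(\tau_k>L)\leq\Eg[G]^{-1}+g^{-\delta/2}$, and $\Eg[G]\sim ce^{s_g}$ with $c>0$ independent of the sequence. Therefore
\begin{equation}\label{eq:upper}
\Pg(\tau_k>L_k+s)=O(e^{-s})\qquad\text{uniformly for }0\leq s\leq2\log\log g .
\end{equation}

Beyond this range we use deterministic bounds. Every surface has $\tau_1=O(\log g)$ \cite[Section 4]{MT}. Suppose that the systole of $X$ is at least $1/g$. An embedded outer collar of width $w$ around a subsurface then has area at least $g^{-1}\sinh w$. Since $X$ has area $4\pi(g-1)$, every subsurface has an outer segment of length $O(\log g)$. By Lemma~\ref{lem:arc} and induction, $\tau_k=O(\log g)$.

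The systole is less than $1/g$ with probability $O(g^{-2})$ \cite[Theorem 4.2]{M13}. In that case we still have $\tau_k=O(g)$: take a connected union of $k$ pants in a decomposition with cuffs of length $O(g)$ \cite[Chapter 5]{Buser}. With \eqref{eq:upper}, we obtain
\[
\Eg\big[\tau_k\mathbf 1_{\tau_k>L_k+2\log\log g}\big]=O(1/\log g)+O(1/g).
\]
So $\tau_k-L_k$ is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Part (1) is Theorem~\ref{thm:A} for $k=1$, with the constant from Lemma~\ref{lem:const}.

By Theorem~\ref{thm:B} and Lemma~\ref{lem:const}, the least values of $b-L_1$ among pairs of pants and among one-holed tori converge to independent variables. Their tails are $\exp(-4e^s/(48\pi^2))$ and $\exp(-e^s/(48\pi^2))$ respectively. This gives (2). It also gives (3), because with high probability $\ell^{\mathrm{sep}}$ is realised by the boundary of a one-holed torus \cite[Theorem 1]{NWX}.

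For (4), note that $2\pi kH_k\geq2\tau_k$, with equality if a tangle realising $\tau_k$ has a connected complement. With high probability $\tau_k\leq L_k+\log\log g$. By Proposition~\ref{prop:disjoint} and Lemma~\ref{lem:shape}, the $(k,L_k+\log\log g)$-tangles with disconnected complement have expected number $O(\log g/g)$. So equality holds with high probability.

Finally, $\mathcal L_{1,k}=\min(2\pi kH_k,\mathcal L_{1,k+1})$. By \cite[Proposition 9]{NWX}, $\mathcal L_{1,k+1}\geq(2k+1)\log g$ with high probability, so the minimum is $2\pi kH_k$.
\end{proof}

\end{document}
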